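# OPTIMAL GAUSSIAN COUPLING OF SPACINGS AND RESIDUAL EMPIRICAL PROCESSES

Claude

*Autonomous unpublished manuscript*

This paper finds the best rate at which the empirical process of probability integral transforms with an estimated parameter can be approximated by its Gaussian limit. The rate is $n^{-1/2}\log n$, whereas the usual linearization stops at $n^{-1/4}$. The result settles the optimal rate of strong approximation for the empirical process of uniform spacings, and it also covers regression residuals.

**1. Introduction.** Let $(Y_i,X_i)_{i=1}^n$ be i.i.d., and let the conditional distribution function of $Y_i$ given $X_i=x$ be $F_{\theta_0}(\cdot|x)$, where $\theta_0\in\mathbf R^d$. The variables $U_i=F_{\theta_0}(Y_i|X_i)$ are then uniform and independent of the covariates [Rosenblatt (1952)]. Given an estimator $\hat\theta$, put $\hat U_i=F_{\hat\theta}(Y_i|X_i)$ and

$$\hat\alpha_n(u)=\frac1{\sqrt n}\sum_{i=1}^n\big(1\{\hat U_i\le u\}-u\big),\qquad u\in[0,1].\tag{1}$$

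This process underlies many specification tests, and it has a Gaussian weak limit [Durbin (1973), Loynes (1980), Bai (2003)]. We ask how close a copy of the limit can be placed to $\hat\alpha_n$ in the sup norm. When $\theta_0$ is known, the answer is the rate $\varepsilon_n\equiv n^{-1/2}\log n$ of Komlós, Major and Tusnády (1975).

Estimation moves each $U_i$ by about $n^{-1/2}$, and over that distance an empirical process oscillates by about $n^{-1/4}$. The difficulty has been studied most closely for uniform spacings, which correspond to an exponential model with estimated scale [Pyke (1965)]. Aly, Beirlant and Horváth (1984) obtained the rate $n^{-1/4}(\log n)^{3/4}$. Lo (2014) showed that the approach behind the available approximations cannot improve the exponent $1/4$. To our knowledge, it has remained open whether another construction can. The approximations of Burke, Csörgő, Csörgő and Révész (1979) concern models without covariates on the original scale of the observations, where this oscillation does not occur.

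We show that (1) can be coupled with its limit at the rate $\varepsilon_n$, and at no better rate. The closest precedent concerns a different process: Portnoy (2012) passed the $n^{-1/4}$ barrier for regression quantiles, with a rate of $n^{-1/2}$ times a power of $\log n$.

The proof has two parts. Without covariates, estimation is a random change of time, and we absorb it into a new Brownian motion. With covariates, different observations move differently, and there is no common change of time. We then use the fact that the Rosenblatt transforms at $\theta$ have the same law under $P_\theta$ for every $\theta$. This yields the joint density of the estimated transforms, which turns out to be a smooth reweighting of their density in a model without covariates.

Section 2 states the theorems. Sections 3 and 4 apply them to spacings and to regression. All proofs of the theorems are collected in the Appendix.

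**2. Main results.** It is convenient to work on the logistic scale $t=\log\{u/(1-u)\}$. Functions of $t$ are identified with functions of $u$. Let $\lambda(t)=u(1-u)$ be the logistic density, and let $t_\theta(y,x)$ be the value of $t$ at $u=F_\theta(y|x)$. Write $t_i=t_{\theta_0}(Y_i,X_i)$ and $\mathbf Ef=\mathbf Ef(t_1,X_1)$. A function is *polynomially bounded* if it is bounded by a polynomial in $|t|$, uniformly in its other arguments. The norm $\|\cdot\|_\infty$ is taken over $[0,1]$.

Define $v_\theta$ and $s_\theta$ by

$$\partial_\theta t_\theta(y,x)=v_\theta(t_\theta(y,x),x),\qquad s_\theta=\partial_t(\lambda v_\theta)/\lambda .$$

Then $s_\theta(t_\theta(y,x),x)$ is the score of the model. We drop the subscript at $\theta_0$ and put $\mathcal I=\mathbf E[ss^\top]$.

ASSUMPTION 1. The following holds for $\theta$ in a ball around $\theta_0$.

(i) For each $x$, $F_\theta(\cdot|x)$ is concentrated on an open interval that does not depend on $\theta$. It has a positive density there and is twice continuously differentiable in $(y,\theta)$.

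(ii) $v_\theta$ is three times continuously differentiable in $(t,\theta)$, and its derivatives of order $0$ to $3$ are polynomially bounded.

(iii) $\partial_ts$ is bounded.

ASSUMPTION 2. $\hat\theta-\theta_0=n^{-1}\sum_{i=1}^n\psi(t_i,X_i)+\Delta_n$, where:

(i) $\mathbf E\psi=0$ and $\mathbf E[\psi s^\top]=\mathrm{Id}$;

(ii) $\psi$ is twice continuously differentiable in $t$, $\partial_t\psi$ is bounded, and $\psi$ and $\partial_t^2\psi$ are polynomially bounded;

(iii) $P\{|\Delta_n|>Cn^{-1}\log n\}=O(\varepsilon_n)$ for some $C$.

The score and the influence function may be unbounded, with exponential tails. Assumption 2(i) is the usual identity for a regular estimator. Efficiency is not required.

Let $g(u)=\lambda(t)\mathbf E[v(t,X_1)]$. The limit of (1) is

$$G(u)=B(u)-g(u)^\top Z .$$

Here $(B,Z)$ is centered Gaussian, $B$ is a Brownian bridge, $\operatorname{Cov}Z=\Sigma\equiv\mathbf E[\psi\psi^\top]$, and $\mathbf E[B(u)Z]=\mathbf E[1\{U_1\le u\}\psi]$. Assumption 2(i) implies that $\Sigma$ is nonsingular. In all statements the probability space may be enlarged.

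THEOREM 1. *Under Assumptions 1 and 2, there are copies $G_n$ of $G$ and a constant $C$ such that, for all $n\ge2$,*

$$P\{\|\hat\alpha_n-G_n\|_\infty>C\varepsilon_n\}\le C\varepsilon_n .$$

Without covariates, the exceptional probability can be made much smaller. Write $V_n\prec a_n$ if for every $A>0$ there is a $C$ such that $P\{|V_n|>Ca_n\}\le Cn^{-A}$.

THEOREM 2. *Let Assumptions 1 and 2 hold in a model without covariates, and let $\Delta_n\prec n^{-1}\log n$. Then there are copies $G_n$ of $G$ with*

$$\|\hat\alpha_n-G_n\|_\infty\prec\varepsilon_n .$$

*In particular, the error is $O(\varepsilon_n)$ almost surely.*

THEOREM 3. *Under Assumptions 1 and 2, for any copies $G_n$ of $G$ and any $c<1/4$,*

$$P\{\|\hat\alpha_n-G_n\|_\infty\ge c\varepsilon_n\}\to1 .$$

Thus $\varepsilon_n$ is the exact order of the coupling error in probability. We do not claim an almost sure rate in the presence of covariates.

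**3. Uniform spacings.** Fix $k\ge1$. Let $0=V_0<V_1<\dots<V_{nk}=1$ consist of the endpoints and the order statistics of $nk-1$ independent uniform points. The disjoint $k$-spacings are $D_i=V_{ik}-V_{(i-1)k}$, and $k=1$ gives the ordinary spacings. Let $\Gamma_k$ and $\gamma_k$ be the gamma distribution function and density with shape $k$. Define

$$\beta_n(y)=\frac1{\sqrt n}\sum_{i=1}^n\big(1\{nkD_i\le y\}-\Gamma_k(y)\big),\qquad y\ge0 .$$

COROLLARY 1. *There are continuous centered Gaussian processes $\mathbb G_n$ with covariance*

$$\Gamma_k(y\wedge y')-\Gamma_k(y)\Gamma_k(y')-k^{-1}yy'\gamma_k(y)\gamma_k(y')$$

*such that $\sup_y|\beta_n(y)-\mathbb G_n(y)|=O(n^{-1/2}\log n)$ almost surely. No such processes achieve $o_P(n^{-1/2}\log n)$.*

PROOF. Take $F_\theta(y)=\Gamma_k(y/\theta)$, $\theta_0=1$ and $\hat\theta=\bar Y/k$. Then $(Y_i/\hat\theta)_{i\le n}$ has the law of $(nkD_i)_{i\le n}$.

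Let $Q(t)=\Gamma_k^{-1}(u)$. We have $v_\theta=-Q/(\theta Q')$, $s=Q-k$, $\psi=s/k$ and $\Delta_n=0$. Near $t=-\infty$, $Q$ is a smooth function of $e^{t/k}$ with a simple zero. As $t\to\infty$, $Q'\to1$ and the higher derivatives are bounded, because $1-\Gamma_k(y)$ is $e^{-y}$ times a polynomial. Hence Theorems 2 and 3 apply. $\square$

**4. Regression residuals and tests.** Consider $Y=X^\top\beta+\sigma e$, where $X$ is bounded, $\mathbf E[XX^\top]$ is nonsingular and $e$ is independent of $X$. Up to a fixed change of time, (1) is the empirical process of the standardized residuals. If $Q(t)$ is the quantile function of $e$ on the logistic scale, then

$$v_\theta=-(x^\top,Q)^\top/(\sigma Q').$$

For normal errors, the expansion of Mills' ratio shows that $Q'$ is of order $(1+|Q|)^{-1}$ and that all the required derivatives are polynomially bounded. The scores and the least squares influence functions are linear in $xQ$ and $Q^2-1$, so their $t$-derivatives are bounded. Bernstein's inequality gives Assumption 2(iii). Thus Theorem 1 covers residual-based tests of normality. It also covers logistic errors, for which $Q(t)=t$, with $\sigma$ known and $\beta$ estimated inefficiently by least squares.

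The next result applies to the Kolmogorov–Smirnov, Kuiper and Cramér–von Mises tests.

COROLLARY 2. *Let Assumptions 1 and 2 hold, and let $\Pi$ be a measurable seminorm bounded by a multiple of $\|\cdot\|_\infty$. Then for each $c>0$,*

$$P\{\Pi(\hat\alpha_n)>c\}=P\{\Pi(G)>c\}+O(n^{-1/2}\log n).$$

PROOF. The function $c\mapsto\log P\{\Pi(G)\le c\}$ is finite on $(0,\infty)$, since the support of $G$ contains zero. It is concave, since Gaussian measures are log-concave [Borell (1974)]. Hence it is locally Lipschitz, and Theorem 1 gives the result. $\square$

## APPENDIX: PROOFS

Constants $C$ and $c$ may change from line to line and do not depend on $n$, which may be assumed large.

### A.1. Preliminary results.

Let $\alpha_\theta$ denote (1) with $\theta$ in place of $\hat\theta$. Let $\varphi_\theta(\cdot,x)$ be the increasing map that sends $F_\theta(y|x)$ to $F_{\theta_0}(y|x)$. Since $\lambda$ decays exponentially, the first two $\theta$-derivatives of $F_\theta(y|x)$ are bounded. Therefore, uniformly in all arguments,

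$$|F_\theta-F_{\theta'}|\le C|\theta-\theta'|,\qquad \varphi_\theta(u,x)=u-\lambda(t)v(t,x)^\top(\theta-\theta_0)+O(|\theta-\theta_0|^2).\tag{2}$$

Call $f(t,x)$ *regular* if it is continuously differentiable in $t$, and $f$ and $\partial_tf$ are polynomially bounded. Integration by parts gives, for regular $f$,

$$\mathbf E[\partial_tf\,v^\top]=-\mathbf E[fs^\top],\qquad \mathbf Es_\theta=0 .\tag{3}$$

The derivative $g'(u)=\mathbf E[s(t,X_1)]$ is square integrable, so $g$ is Hölder continuous with exponent $1/2$. By Gaussian tail bounds, the modulus of continuity of $G$ satisfies

$$\omega_G(Cn^{-1}\log n)\prec\varepsilon_n .\tag{4}$$

Finally, let $\alpha$ and $\alpha'$ be formed as in (1) from two samples whose corresponding points differ by at most $\eta$. Monotonicity of empirical distribution functions gives

$$\|\alpha-G\|_\infty\le\|\alpha'-G\|_\infty+\omega_G(\eta)+\sqrt n\,\eta .\tag{5}$$

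The first lemma is the Komlós–Major–Tusnády construction, extended to some unbounded functions. The use of Haar expansions follows Koltchinskii (1994) and Rio (1994). For a Brownian motion $W$, write $W[f]=\int_0^1f\,dW$.

LEMMA A1. *A uniform sample and a Brownian motion $W$ can be constructed so that, with $B(u)=W(u)-uW(1)$,*

$$\|\alpha_{\theta_0}-B\|_\infty\prec\varepsilon_n\quad\text{and}\quad \frac1{\sqrt n}\sum_{i=1}^nf(t_i)-W[f]\prec\varepsilon_n$$

*for every centered $f(t)$ with a bounded $t$-derivative.*

PROOF. For a dyadic interval $I$, let $H_I$ equal $1$ on its left half and $-1$ on its right half. The variables $\zeta_I=|I|^{-1/2}W[H_I]$ are independent standard normal.

Start with $n$ points in $[0,1]$. If $I$ holds $N_I$ points, take the number in its left half to be the $\mathrm{Bin}(N_I,1/2)$ quantile transform of $\zeta_I$. Continuing indefinitely and labelling the points at random produces a uniform sample. Put $D_I=\sum_iH_I(U_i)$. Tusnády's lemma [Bretagnolle and Massart (1989)] states that

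$$|D_I|\le2+\sqrt{N_I}\,|\zeta_I|,\qquad |D_I-\sqrt{N_I}\,\zeta_I|\le2+\zeta_I^2/4 .\tag{6}$$

Consider $f=\sum_Ic_IH_I$ with $\sum_{|I|=2^{-j}}c_I^2\le C$ for every $j$. Centered indicators of $[0,u]$ have this property, uniformly in $u$. So do the functions in the lemma, because $|c_I|\le C/m$ for the $m$th interval from the nearer endpoint.

Fix $A$ and let $J=\lceil(A+1)\log_2n\rceil$. The levels beyond $J$ have squared $L_2$-norm $O(2^{-J})$. By Chebyshev's inequality, they contribute at most $n^{-1/2}$ outside an event of probability $O(n^{-A})$. It remains to show that $\sum c_Ie_I\prec\log n$, where the sum runs over levels up to $J$ and $e_I=D_I-\sqrt{n|I|}\,\zeta_I$.

Let $r_I=\sqrt{N_I}-\sqrt{n|I|}$, and reveal the $\zeta_I$ one at a time, level by level. Given the past, $D_I-\sqrt{N_I}\zeta_I$ is symmetric. By (6) and the Cauchy–Schwarz inequality, the conditional mean of $e^{\tau e_I}$ is at most $\exp\{C\tau^2(1+r_I^2)\}$ for $|\tau|\le c$. By the resulting exponential supermartingale, it suffices to prove that $\sum c_I^2(1+r_I^2)\prec\log n$.

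If $I'$ is a half of $I$, then (6) gives $|r_{I'}|\le2^{-1/2}|r_I|+C(1+|\zeta_I|)$. Hence

$$r_I^2\le C\sum_{L\supsetneq I}(|I|/|L|)^{1/2}(1+\zeta_L^2).$$

It follows that $\sum c_I^2r_I^2\le\sum_Lb_L(1+\zeta_L^2)$, with nonrandom weights satisfying $0\le b_L\le C$ and $\sum b_L\le CJ$. The chi-square moment generating function gives the required bound.

For the sup norm, apply this to the indicators at $u=i/n$ and take a union bound. Between these points, use monotonicity and the modulus of continuity of $B$. $\square$

We next fix notation for Taylor expansions. Let $\mathcal F$ be a finite list of regular functions, taken to contain every function whose sample mean is estimated below. Let $M(t)=(1+t^2)^p$, with $p$ so large that the finitely many polynomially bounded functions in the argument are $O(M)$. For a configuration $\mathbf z=(t_i,x_i)_{i\le n}$, put

$$N_f=\frac1{\sqrt n}\sum_{i=1}^n\{f(t_i,x_i)-\mathbf Ef\},\qquad R=1+\max_{f\in\mathcal F}|N_f| .$$

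Let $\mathcal E(a)$ be the set of configurations with

$$\max_i|t_i|\le a\log n,\qquad \frac1n\sum_iM(t_i)\le2\,\mathbf EM,\qquad R\le a\sqrt{\log n}.$$

Define $R_0$ and $\mathcal G(a)\supset\mathcal E(a)$ in the same way, using only the members of $\mathcal F$ that do not depend on $x$.

Let $\mathbf P$ be the law of $(t_i,X_i)_{i\le n}$. Under $\mathbf P$, every moment of $R$ is bounded in $n$. By truncation and Bernstein's inequality, $\mathbf P(\mathcal E(a)^c)\le n^{-A}$ when $a$ is large in terms of $A$. This remains true with $3/2$ in place of the factor $2$.

Write $\mathbf z(h)=(t_\theta(Y_i,X_i),X_i)_{i\le n}$ for $\theta=\theta_0+h/\sqrt n$, and let $\ell(h)$ be the log-likelihood at this $\theta$. Put $\mathcal H(\rho)=\{|h|\le\rho\sqrt{\log n}\}$.

LEMMA A2. *Fix $a$ and $\rho$. Let $h,h_1\in\mathcal H(\rho)$ and $\mathbf z(h_1)\in\mathcal E(a)$, and put $D=R(\mathbf z(h_1))+|h|+|h_1|$. Then the coordinates of $\mathbf z(h)$ and $\mathbf z(h_1)$ differ by $o(1)$ uniformly, and $|R(\mathbf z(h))-R(\mathbf z(h_1))|\le C|h-h_1|$. Moreover, for fixed $f$ such that $f$ and $\partial_tf$ are regular,*

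$$\partial_hN_f(\mathbf z(h))=-\mathbf E[fs^\top]+O(D/\sqrt n),\qquad \partial_h^2\ell(h)=-\mathcal I+O(D/\sqrt n).$$

PROOF. Each coordinate solves $\partial_ht=n^{-1/2}v_\theta(t,x)$. It therefore moves by at most $n^{-1/2}(\log n)^C$, and the sample mean of $M$ changes by a factor $1+o(1)$. The bound for $R$ follows by differentiation.

The two displayed derivatives are the sample means of $\partial_tf\,v_\theta^\top$ and of $\partial_\theta s_\theta+\partial_ts_\theta\,v_\theta^\top$. Replace $\theta$ by $\theta_0$ in these functions, and $\mathbf z(h)$ by $\mathbf z(h_1)$. This costs $O((|h|+|h_1|)/\sqrt n)$. The resulting means are within $CR(\mathbf z(h_1))/\sqrt n$ of their expectations, which are given by (3). $\square$

The next lemma removes the random change of time.

LEMMA A3. *Let Assumptions 1 and 2(i)–(ii) hold without covariates. Let $f$ be a centered vector function with $\partial_tf$ bounded and regular. Then one can construct $(G_n,L_n)$ with the law of*

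$$\big(B-g^\top W[\psi],\ W[f]-\mathbf E[fs^\top]W[\psi]\big)$$

*such that, for each fixed $C_0$,*

$$\sup_{|h-N_\psi(\mathbf z(0))|\le C_0\varepsilon_n}\Big(\|\alpha_{\theta_0+h/\sqrt n}-G_n\|_\infty+|N_f(\mathbf z(h))-L_n|\Big)\prec\varepsilon_n .$$

PROOF. Take $W$ from Lemma A1 and let $Z=W[\psi]$, so that $N_\psi(\mathbf z(0))-Z\prec\varepsilon_n$. Put $\delta=Z/\sqrt n$ if $\theta_0+Z/\sqrt n$ lies in the ball of Assumption 1, and $\delta=0$ otherwise. Let $\varphi=\varphi_{\theta_0+\delta}$. Since

$$\alpha_{\theta_0+\delta}(u)=\alpha_{\theta_0}(\varphi(u))+\sqrt n(\varphi(u)-u),$$

Lemma A1 and (2) give

$$\|\alpha_{\theta_0+\delta}-(B\circ\varphi-g^\top Z)\|_\infty\prec\varepsilon_n .\tag{7}$$

Let $\Psi(u)=\int_0^u\psi$, and define a unitary operator on $L_2[0,1]$ by $\mathcal Um=(m\circ\varphi)\sqrt{\varphi'}$. We claim that, for regular $m$,

$$\|\mathcal Um-m\|_2\le C|\delta|,\qquad \|\Psi\circ\varphi-\Psi\|_\infty\le C|\delta| .\tag{8}$$

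Let $p_\theta$ be the density of $F_\theta$. The first norm is the $L_2(dy)$-distance between the values of $m(F_\theta)\sqrt{p_\theta}$ at $\theta_0$ and at $\theta_0+\delta$. The $\theta$-derivative of this function has norm $\|\partial_tm\,v_\theta+ms_\theta/2\|_2\le C$. For the second bound, the $\theta$-derivative of $\Psi(F_\theta)$ is $\lambda\psi v_\theta^\top$, which is bounded. This proves (8).

We now change the Brownian motion three times. Let $Z_1$ be an independent copy of $Z$, and put

$$W_1=W+\Psi^\top\Sigma^{-1}(Z_1-Z).$$

This is a Brownian motion independent of $Z$, and $W_1[\psi]=Z_1$. Next define $W_2$ by $W_2[m]=W_1[\mathcal U^{-1}m]$. Since $\mathcal U$ depends only on $Z$, the process $W_2$ is also a Brownian motion independent of $Z$. Finally, let $Z_2=W_2[\psi]$ and

$$W_3=W_2+\Psi^\top\Sigma^{-1}(Z-Z_2).$$

Then $W_3$ is a Brownian motion with $W_3[\psi]=Z$.

We have

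$$W_1(\varphi(u))-W_2(u)=\int_0^u(\sqrt{\varphi'}-1)\,dW_2,\qquad W_1[m]-W_2[m]=W_2[\mathcal Um-m].$$

Condition on $Z$, and use (8) and the Gaussian maximal inequality. Since $|\delta|\sqrt{\log n}\prec\varepsilon_n$, each of $\|W_1\circ\varphi-W_2\|_\infty$, $Z_1-Z_2$ and $W_1[f]-W_2[f]$ is $\prec\varepsilon_n$. Now

$$W\circ\varphi-W_3=(W_1\circ\varphi-W_2)+(\Psi\circ\varphi-\Psi)^\top\Sigma^{-1}(Z-Z_1)+\Psi^\top\Sigma^{-1}(Z_2-Z_1),$$

$$W[f]-W_3[f]=W_1[f]-W_2[f]+\mathbf E[f\psi^\top]\Sigma^{-1}(Z_2-Z_1).$$

Both are therefore $\prec\varepsilon_n$, the first in the sup norm. Let $B_3$ be the bridge of $W_3$. Since $\varphi(1)=1$ and $|\varphi(u)-u|\le C|\delta|$, we also have $\|B\circ\varphi-B_3\|_\infty\prec\varepsilon_n$.

Set $G_n=B_3-g^\top Z$ and $L_n=W_3[f]-\mathbf E[fs^\top]Z$. By (7), $\|\alpha_{\theta_0+\delta}-G_n\|_\infty\prec\varepsilon_n$. By (2), (4) and (5), this extends to all $h$ in the statement. For such $h$, Lemma A2 gives

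$$N_f(\mathbf z(h))-N_f(\mathbf z(0))+\mathbf E[fs^\top]h\prec\varepsilon_n,$$

and Lemma A1 completes the proof. $\square$

We return to the general model and replace $\hat\theta$ by the root of a perturbed estimating equation. Exact density formulas for such roots go back to Skovgaard (1990) and Jensen and Wood (1998). A Gaussian perturbation of the score equation was used by Barber and Janson (2022).

Fix $b>0$. Let $\xi\sim N(0,b\log n\cdot\mathrm{Id})$ be independent of the data, and let $K$ be its density. Write $T=\sqrt nN_\psi$ and $S=N_s$. Call $h\in\mathcal H(\rho)$ a *root* if $\mathbf z(h)\in\mathcal E(a)$ and $T(\mathbf z(h))=\xi$.

LEMMA A4. *Let Assumptions 1 and 2(i)–(ii) hold.*

(i) *There is at most one root $\tilde h$. On the event that it exists, $R(\mathbf z(\tilde h))+|\tilde h|$ has moments of all orders bounded in $n$.*

(ii) *For each $A$ there is an $a_1$ with the following property. If $a,\rho\ge a_1$, then with probability at least $1-n^{-A}$ the root exists, $\mathbf z(\tilde h)\in\mathcal E(a_1)$, and $|\tilde h-N_\psi(\mathbf z(0))|\le C\varepsilon_n$.*

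(iii) *On the event that the root exists, $(\mathbf z(\tilde h),\tilde h)$ has the following density on $\mathcal E(a)\times\mathcal H(\rho)$ with respect to $d\mathbf P\,dh$:*

$$n^{d/2}K(T)\exp\Big\{-h^\top S-\tfrac12h^\top\mathcal Ih+O\big((R+|h|)^3/\sqrt n\big)\Big\}.\tag{9}$$

PROOF. If $\mathbf z(h_1)\in\mathcal E(a)$ for some $h_1\in\mathcal H(\rho)$, then Lemma A2 gives

$$\partial_hN_\psi(\mathbf z(h))=-\mathrm{Id}+O(\sqrt{\log n/n})\qquad\text{on }\mathcal H(\rho).\tag{10}$$

Hence a root is unique and satisfies $|\tilde h|\le2|N_\psi(\mathbf z(0))|+2|\xi|/\sqrt n$. Together with the bound for $R$ in Lemma A2, this proves (i).

Choose $a'$ so that the following holds with probability at least $1-n^{-A}$: $\mathbf z(0)\in\mathcal E(a')$ with the factor $3/2$, and $|\xi|\le C\log n$. Let $a_1$ be a large multiple of $a'$. By (10), the map $h\mapsto h+N_\psi(\mathbf z(h))-\xi/\sqrt n$ is a contraction of $\mathcal H(\rho)$. Its fixed point is $N_\psi(\mathbf z(0))+O(\varepsilon_n)$, and the configuration there lies in $\mathcal E(a_1)$ by Lemma A2. This proves (ii).

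For (iii), fix the data and change variables from $\xi$ to $h$. This introduces the factor $K(T)|\det\partial_hT|$. Then, for each $h$, pass from $P_{\theta_0}$ to $P_{\theta_0+h/\sqrt n}$. This introduces $e^{\ell(0)-\ell(h)}$. Under the new measure, the Rosenblatt transform $\mathbf z(h)$ has law $\mathbf P$, whatever $h$ is.

Put $D=R(\mathbf z(h))+|h|$. Lemma A2 gives $|\det\partial_hT|=n^{d/2}(1+O(D/\sqrt n))$ and

$$\ell(0)-\ell(h)=-h^\top S(\mathbf z(0))+\tfrac12h^\top\mathcal Ih+O(D^3/\sqrt n),$$

$$S(\mathbf z(0))=S(\mathbf z(h))+\mathcal Ih+O(D^2/\sqrt n).$$

Substitution yields (9). $\square$

It remains to integrate out the covariates. After a rotation of $\mathbf R^d$, write $\psi=(\psi_1,\psi_2)\in\mathbf R^{d_1}\times\mathbf R^{d_2}$, where $\psi_1$ almost surely does not depend on $X$ and $\mathbf E\operatorname{Cov}(\psi_2|t)$ is nonsingular. Either block may be absent. Split $T=(T_1,T_2)$ and $K=K_1K_2$ accordingly.

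Let $m(t)$ and $V(t)$ be the conditional mean and covariance of $\chi=(\psi_2,s)$ given $t$. Include their entries in $\mathcal F$, and put $\bar V=\mathbf EV$. By a *quadratic* we mean a constant plus a quadratic form.

LEMMA A5. *If $b$ is large enough, there is a quadratic $q_1$, depending only on the model and $\psi$, such that on $\mathcal G(a)\times\mathcal H(\rho)$,*

$$n^{d_2/2}\,\mathbf E_{\mathbf P}\big[K_2(T_2)e^{-h^\top S-h^\top\mathcal Ih/2}\,\big|\,t_1,\dots,t_n\big]=\exp\big\{q_1(N_m,h)+O((R_0+|h|)^3/\sqrt n)\big\}.$$

PROOF. We use Cramér's exponential tilting. Put $D=R_0+|h|$. Choose $\kappa=(\eta,-h)$ so that the $\psi_2$-block of $N_m+\bar V\kappa$ vanishes. The corresponding block $\bar V_{22}$ of $\bar V$ is nonsingular. Hence $\kappa$ is linear in $(N_m,h)$, and $|\kappa|\le CD$.

Given the $t_i$, the vectors $\chi(t_i,X_i)$ are independent and bounded by a power of $\log n$. Tilt each by $\exp(\kappa^\top\chi/\sqrt n)$. The sample mean of $M$ is bounded, and that of $V$ is $\bar V+O(D/\sqrt n)$. Taylor expansion of the cumulant generating functions therefore shows that the normalizing constant is

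$$\exp\{\kappa^\top N_m+\tfrac12\kappa^\top\bar V\kappa+O(D^3/\sqrt n)\}.$$

Under the tilted law, $T_2/\sqrt n$ has mean $O(D^2/\sqrt n)$ and covariance $\bar V_{22}+O(D/\sqrt n)$. The average third absolute moment of the summands is bounded.

We must evaluate the tilted mean of $n^{d_2/2}K_2(T_2)e^{-\eta^\top T_2/\sqrt n}$. Completing the square, this is $1+O(D^2\log n/n)$ times the density of $(T_2+\xi_2)/\sqrt n$ at a point of size $O(D\log n/n)$. Here $\xi_2$ is independent with density $K_2$.

A standardized sum of independent variables with third-moment Lyapunov ratio $\Lambda$ has a characteristic function within $16\Lambda|\tau|^3e^{-\tau^2/3}$ of $e^{-\tau^2/2}$ for $|\tau|\le1/(4\Lambda)$ [Petrov (1975), Chapter V]. Apply this in each direction, with $\Lambda=O(n^{-1/2})$, and use Fourier inversion. Frequencies $|\tau|\le c\sqrt n$ contribute an error $O(n^{-1/2})$. The other frequencies contribute at most a constant times

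$$\int_{|\tau|>c\sqrt n}\exp\{-b|\tau|^2\log n/(2n)\}\,d\tau,$$

which is $O(n^{-1/2})$ for large $b$. The density is therefore $\det(2\pi\bar V_{22})^{-1/2}(1+O(D^2/\sqrt n))$, and the lemma follows. $\square$

### A.2. Proofs of the main results.

PROOF OF THEOREM 1. Fix $b$ as in Lemma A5. We first construct an auxiliary model without covariates.

The components of $\psi_1$ are centered and linearly independent, so their derivatives are linearly independent. Choose a smooth, compactly supported $v^*:\mathbf R\to\mathbf R^{d_1}$ with $\mathbf E[\partial_t\psi_1\,v^{*\top}]=-\mathrm{Id}$. For small $\vartheta\in\mathbf R^{d_1}$, define the auxiliary model by

$$t_\vartheta(y)=y+\vartheta^\top v^*(y),$$

with true value $\vartheta=0$. By (3), it satisfies Assumptions 1 and 2(i)–(ii) with influence function $\psi_1$. Its score $s^*$ has a nonsingular covariance $\mathcal I^*$, since $\mathbf E[\psi_1s^{*\top}]=\mathrm{Id}$. If $d_1=0$, the auxiliary sample is simply an i.i.d. logistic sample.

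Put $f=(m,s^*)$, which satisfies the conditions of Lemma A3. Enlarge $\mathcal F$ and $M$ to serve both models. The auxiliary model uses the members of $\mathcal F$ that do not depend on $x$.

The remaining constants are chosen in the following order, each sufficiently large in terms of the earlier ones: $\rho$, then $a$, then the constants $\rho^*,a^*$ of Lemma A4 for the auxiliary model. Let $\tilde{\mathbf t}$ and $\mathbf t^*$ be the vectors of transforms at the roots of the original and the auxiliary model. Let $\tilde\alpha$ and $\alpha^*$ be their empirical processes. These are defined arbitrarily when the root does not exist.

*Step 1: the law of $(\tilde{\mathbf t},\tilde h)$.* By Lemma A4(i), deleting the error term in (9) changes that measure by $O(n^{-1/2})$ in total variation.

Next extend the resulting density from $\mathcal E(a)$ to $\mathcal G(a)$. For $|t|\le a\log n$ and $h\in\mathcal H(\rho)$, we have $|2h^\top s|/\sqrt n\le1$. Hence

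$$\mathbf E_{\mathbf P}\big[e^{-2h^\top S}1_{\mathcal G(a)}\big]\le Ce^{C|h|^2},$$

with $C$ independent of $a$. By the Cauchy–Schwarz inequality, the added mass is at most $n^{C(\rho)}\mathbf P(\mathcal E(a)^c)^{1/2}\le n^{-1}$.

Now integrate out the covariates by Lemma A5. The law of $(\tilde{\mathbf t},\tilde h)$ is then within $O(n^{-1/2})$ in total variation of

$$1_{\mathcal G(a)}1_{\mathcal H(\rho)}\,n^{d_1/2}K_1(T_1)\,e^{q_1(N_m,h)}\,d\mathbf P\,dh .\tag{11}$$

Here we used that $R_0+|h|$ has bounded moments under each of these measures. Indeed, the deleted factors are uniformly $1+o(1)$, and $R_0+|h|=O(\sqrt{\log n})$ on the added part.

*Step 2: comparison with the auxiliary model.* Apply (9) to the auxiliary model and integrate over its root. On $\mathcal G(a)$, the Gaussian integral is centered at $-\mathcal I^{*-1}N_{s^*}$. This point lies in $\mathcal H(\rho^*/2)$, so for large $\rho^*$ the truncation has relative effect $O(n^{-1})$. The density of $\mathbf t^*$ on $\mathcal G(a)$, on the event that the root exists, is therefore

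$$n^{d_1/2}K_1(T_1)\,e^{q_0(N_{s^*})}\big(1+O(R_0^3/\sqrt n)\big)\tag{12}$$

for a quadratic $q_0$. The sharply concentrated factor $K_1(T_1)$ is the same in (11) and (12).

Let $(\Omega^*,P^*)$ be the probability space of the auxiliary model, and put $q(N_f,h)=q_1(N_m,h)-q_0(N_{s^*})$. On $\Omega^*\times\mathbf R^d$, define

$$w_n=1\{\text{the auxiliary root exists},\ \mathbf t^*\in\mathcal G(a),\ h\in\mathcal H(\rho)\}\,e^{q(N_f(\mathbf t^*),h)} .$$

By (11), (12) and the moment bounds of Step 1, the image of $w_n\,dP^*dh$ under $\mathbf t^*$ is within $O(n^{-1/2})$ in total variation of the law of $\tilde{\mathbf t}$. In particular, $\int w_n=1+O(n^{-1/2})$.

*Step 3: reweighting the Gaussian process.* Let $(G_n^*,L_n)$ be given by Lemma A3 for the auxiliary model. Let $\mathcal S$ be the event that the auxiliary root exists and

$$\|\alpha^*-G_n^*\|_\infty+|N_f(\mathbf t^*)-L_n|\le C\varepsilon_n .$$

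By Lemmas A3 and A4(ii), we can make $P^*(\mathcal S^c)$ smaller than any prescribed power of $1/n$, after $\rho$ and $a$ have been fixed. Define

$$w=e^{q(L_n,h)},\qquad \mathcal A=\big(\mathcal S\cap\{\mathbf t^*\in\mathcal G(a)\}\big)\times\mathcal H(\rho).$$

On $\mathcal A$ we have $|L_n|+|h|=O(\sqrt{\log n})$, and hence

$$|w_n-w|\le C\varepsilon_n(1+|L_n|+|h|)\,w .\tag{13}$$

The law of $(G_n^*,L_n)$ does not depend on $n$. Integrate (13) over a bounded range of $(L_n,h)$ and let $n\to\infty$. Since $P^*(\mathcal S\cap\{\mathbf t^*\in\mathcal G(a)\})\to1$, the integral of $w$ over that range is at most $1$. Thus $\int w\le1$.

Under $P^*$, the vector $L_n$ is centered Gaussian on some subspace. Under $w\,dP^*dh$, the pair $(L_n,h)$ therefore has an integrable density on a subspace, equal to the exponential of a quadratic. The quadratic form must be negative definite. So $(L_n,h)$ has Gaussian tails under this measure, with constants independent of $n$, $\rho$ and $a$.

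Choose $\rho$ so large that the set $\{|L_n|+|h|>\rho\sqrt{\log n}\}$ has $w$-mass at most $n^{-1}$. Outside this set, $w\le n^{C(\rho)}$. By Lemma A4(ii), for $a$ large, the complement of $\mathcal A$ then has $w$-mass $O(n^{-1})$. It also has $w_n$-mass $O(n^{-1})$, because $w_n\le n^{C(a,\rho)}$ and only $\mathcal S^c$ contributes. With (13), this gives

$$\int|w_n-w|\,dP^*dh=O(\varepsilon_n).$$

Since $\int w$ does not depend on $n$, it equals $1$.

Let $\nu$ be the law of $G_n^*$ under $w\,dP^*dh$. It is a law on $C[0,1]$ that does not depend on $n$. Take a maximal coupling of $w\,dP^*dh$ with the normalization of $w_n\,dP^*dh$, followed by a maximal coupling for Step 2. Attach the original data by a regular conditional distribution. We obtain a process $G_n$ with law $\nu$ and

$$P\{\|\tilde\alpha-G_n\|_\infty>C\varepsilon_n\}\le C\varepsilon_n .\tag{14}$$

*Step 4: identification of $\nu$.* Fix $u\in(0,1)$. Let $h\in\mathcal H(\rho)$ and $|u'-u|\le C/n$. By (2), the variables

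$$1\{F_{\theta_0+h/\sqrt n}(Y_i|X_i)\le u'\}-1\{U_i\le u\}$$

have mean $-g(u)^\top h/\sqrt n+O(\log n/n)$ and variance $O(\sqrt{\log n/n})$. Apply Bernstein's inequality on a grid of values of $h$ with mesh $n^{-1/2}$. Between grid points, use (2) and monotonicity in $u'$. With Lemma A4(ii), this gives

$$\tilde\alpha(u)=\alpha_{\theta_0}(u)-g(u)^\top N_\psi(\mathbf z(0))+o_P(1).$$

The finite-dimensional laws of $\tilde\alpha$ thus converge to those of $G$. By (14), $\nu$ is the law of $G$.

Finally, Assumption 2(iii) and Lemma A4(ii) give $|\hat\theta-\theta_0-\tilde h/\sqrt n|\le C\log n/n$ with probability $1-O(\varepsilon_n)$. By (2), (4) and (5), we may replace $\tilde\alpha$ by $\hat\alpha_n$ in (14). $\square$

PROOF OF THEOREM 2. Apply Lemma A3 with $h=\sqrt n(\hat\theta-\theta_0)$. The almost sure statement follows from the Borel–Cantelli lemma. $\square$

PROOF OF THEOREM 3. Let $\eta=\log n/(2n)$, and consider $\lfloor1/\eta\rfloor$ disjoint intervals of length $\eta$. The smallest increment of a Brownian motion over these intervals is

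$$-(1+o_P(1))\sqrt{2\eta\log(1/\eta)}=-(1+o_P(1))\varepsilon_n .$$

The process $G$ can be written as $W(u)-uW(1)-g(u)^\top Z$. The last two terms have increments $O_P(\sqrt\eta)=o_P(\varepsilon_n)$, uniformly over the intervals. So the smallest increment of $G_n$ is also $-(1+o_P(1))\varepsilon_n$.

Every increment of $\hat\alpha_n$ over such an interval is at least $-\sqrt n\,\eta=-\varepsilon_n/2$. Therefore $2\|\hat\alpha_n-G_n\|_\infty\ge(1/2-o_P(1))\varepsilon_n$. $\square$
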